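\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Dyn}{Dyn}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\HH}{H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbf K}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

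\begin{document}

\title{Tits indices over rings of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Tits' list of indices remains valid over every connected ring whose maximal spectrum is noetherian of dimension at most one, and that this bound is optimal. In each higher dimension we find all types of minimal parabolic subgroups of exceptional groups. For classical groups we find the least dimension in which a given type occurs to within a factor of two, and exactly in many cases. We also determine all possible sets of types of parabolic subgroups of a simple group over an arbitrary connected ring or scheme.
\end{abstract}

\maketitle

\section{Introduction}

Tits \cite{Ti66,Ti90} attached to a semisimple group over a field its \emph{index}, which records the type of a minimal parabolic subgroup, and listed the indices that occur. Petrov and Stavrova \cite[Theorem 3]{PS} proved that the same list is valid over connected semilocal rings, and described the anisotropic kernels in terms of Tits algebras. Gille and Neher \cite{GN} extended the index and the list to connected LG-rings. Both extensions rest on the conjugacy of minimal parabolic subgroups, which fails already for $\SL_2$ over a Dedekind domain with nontrivial class group. Over a Dedekind domain one can still read the index off the generic fiber, by properness, but this argument does not apply to singular curves or to rings such as $\ZZ[[x_1,\dots,x_n]]$.

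The aim of this paper is to find out what becomes of the classification over a general connected ring $R$. Suppose that $\Max R$ is noetherian of dimension at most $d$. More generally, $R$ may be an $\LG_d$-ring in the sense of \S\,\ref{sec:gen}; the $\LG_0$-rings are the LG-rings. In place of conjugacy we prove that, for $d\ge1$, the types of any two minimal parabolic subgroups lie within distance $d-1$ of each other in the Dynkin diagram (Theorem~\ref{thm:dist}). To each type $J$ outside Tits' list we then assign an explicit integer $\delta(J)\ge2$, and show that a minimal parabolic subgroup of type $J$ can exist only if $d\ge\delta(J)$ (Theorems~\ref{thm:cl} and~\ref{thm:exc}). It follows that the Tits index exists and belongs to Tits' list whenever $d\le1$ (Corollary~\ref{cor:one}). Nothing is assumed about regularity, the characteristic or the residue fields.

Conversely, Theorem~\ref{thm:ex} realizes the new indices over regular domains. For all exceptional groups, inner or outer, the bound $\delta(J)$ is attained, so their classification is complete in every dimension. The same holds in type $B$, in type $A$ for $d\le4$, and in all types for $d\le2$. In general, for types $A$, $C$, $D$ we prove that the bound is attained under an explicit arithmetic condition. Without that condition we obtain only an example of dimension at most $2\delta(J)-1$, and the exact minimum remains open. Finally, Theorem~\ref{thm:all} drops all restrictions on the dimension: it describes exactly which families are the set of all types of parabolic subgroups of a simple group over a connected ring, or over a connected scheme.

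Several of the tools have earlier sources. The calculus of Tits algebras is that of \cite{PS}. The lemmas of \S\,\ref{sec:gen} are variations on Serre's splitting theorem \cite{Se58}; for related general position results see \cite[\S2]{GLL} and \cite{Fi}. The idea of excluding a decomposition by the cohomology of an affine approximation \cite{To} to a classifying space is taken from Antieau and Williams \cite{AW14}, whose counterexample to Wedderburn's theorem is the model for Lemma~\ref{lem:ranks}. To lower the dimension of such an approximation we use a variant of Claborn's construction \cite{Cl}.

\section{Semisimple group schemes}\label{sec:prel}

References of the form Exp.~XXVI are to \cite{SGA}. Base rings are commutative, and vertices of Dynkin diagrams are numbered as in \cite{Bou}.

Let $G$ be a semisimple group scheme over a connected scheme $S$, with Dynkin diagram $D$, Weyl group $W$, weight lattice $\Lambda$ and root lattice $\Lambda_r$. Central isogenies do not affect parabolic subgroups, so we take $G$ simply connected. We call $G$ \emph{simple} if $D$ is connected. The Dynkin scheme $\Dyn(G)$ is finite \'etale over $S$, and its monodromy group $\Gamma\subseteq\Aut(D)$ gives the $*$-action.

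By the \emph{type} of a parabolic subgroup $P$ we mean the $\Gamma$-stable set $J\subseteq D$ of circled vertices. Thus $P/\rad^uP$ has diagram $D\setminus J$, and $G$ itself has type $\emptyset$. Let $\Sigma(G)$ be the set of types of parabolic subgroups of $G$. It is closed under passage to $\Gamma$-stable subsets (Exp.~XXVI, 3.8).

Suppose that $S=\Spec R$. Then $P$ has a Levi subgroup $L$ and an opposite subgroup of type $\iota J$, where $\iota$ is the opposition involution (Exp.~XXVI, 2.3 and 4.3). The derived group $H$ of $L$ is a product of Weil restrictions of simple simply connected groups, one for each $\Gamma$-orbit of components of $D\setminus J$. The subgroup $P$ is minimal if and only if $H$ is \emph{anisotropic}, that is, has no proper parabolic subgroups (Exp.~XXVI, 1.20). In that case $H$ is called an \emph{anisotropic kernel} of $G$, and we say that $(D,\Gamma,J)$ \emph{occurs over} $R$.

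We use the following facts from \cite[Theorems 1 and 2]{PS}, which hold over any base.
\begin{itemize}
\item[(T1)] There is a homomorphism $\beta_G\colon\Lambda^\Gamma\to\Br(S)$ vanishing on $\Lambda_r^\Gamma$. If the center of the quasi-split inner form of $G$ acts on a representation $V$ through $\lambda$, then the twist of $\End(V)$ is an Azumaya algebra of class $\beta_G(\lambda)$.
\item[(T2)] For $\lambda\in\Lambda^\Gamma$ one has $\beta_G(\lambda)=\beta_H(\lambda')$, where $\lambda'$ is the restriction of $\lambda$ to $H$. Note that $\omega_j'=0$ for $j\in J$, while the other $\omega_j'$ are the fundamental weights of $H$.
\item[(T3)] Let $G_{qs}$ be quasi-split, and let $H_{qs}$ be the derived group of its standard Levi subgroup of type $J$. An oriented inner form $H$ of $H_{qs}$ arises as above from an oriented inner form $G$ of $G_{qs}$ if and only if $\beta_{H_O}(\alpha_O')=0$ for all orbits $O\subseteq J$. Here $O$ is viewed as a cover of $S$, and $\alpha_O$ is the tautological simple root over it. If $\Pic(\Dyn(G_{qs}))=0$, then $G$ is unique.
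\end{itemize}

We now recall Tits' list \cite[Table II]{Ti66} in a form suited to our purpose. It always contains $J=\emptyset$ and $J=D$. In the exceptional types its other members are the following.
\[
\begin{array}{l|l}
{}^3D_4,\ {}^6D_4&\{2\}\\
{}^1E_6&\{1,6\},\ \{2,4\}\\
{}^2E_6&\{2\},\ \{1,6\},\ \{2,4\},\ \{1,2,6\}\\
E_7&\{1\},\ \{6\},\ \{7\},\ \{1,6\},\ \{1,6,7\},\ \{1,3,4,6\}\\
E_8&\{1\},\ \{8\},\ \{1,8\},\ \{7,8\},\ \{1,6,7,8\}\\
F_4&\{4\}\\
G_2&\text{none}
\end{array}
\]

Let $D$ be classical of rank $l$, let $|\Gamma|\le2$, and let $J\ne\emptyset$. Denote by $N$ the dimension of the vector representation. Define $0=j_0<j_1<\dots<j_k$ by taking for $\{j_1,\dots,j_k\}$ the set
\begin{itemize}
\item $J\cup\{N\}$ in type ${}^1A_l$, and $\{j\in J\mid j\le N/2\}$ in type ${}^2A_l$;
\item $J$ in types $B_l$, $C_l$ and ${}^1D_l$, where in type ${}^1D_l$ we number the last two vertices so that $l-1\in J$ implies $l\in J$;
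\item $J\setminus\{l\}$ in type ${}^2D_l$.
\end{itemize}
The \emph{blocks} of $J$ are the numbers $n_i=j_i-j_{i-1}$. Put $c=0$ in type ${}^1A_l$, and $c=N-2j_k$ otherwise. Under the standard Levi subgroup the vector representation has summands of ranks $n_1,\dots,n_k$ and $c$. Put $n=\max n_i$. Let $g$ be $\gcd(n_1,\dots,n_k,c)$ in type $A$, and the largest power of $2$ dividing this number in types $B$, $C$, $D$. Then $J$ is in Tits' list if and only if $n=g$, with the additional requirement that $c=0$ if the type is $C$ and $g=1$.

Every member of the list occurs over some field of characteristic zero; see \cite{Ti66,Ti90}, \cite[Ch.~17]{Sp} and the last section of \cite{PS}.

\section{General position lemmas}\label{sec:gen}

We identify a finitely generated projective module with the corresponding vector bundle. Call $R$ an \emph{$\LG_d$-ring} if a quasi-compact open subscheme $U$ of a vector bundle $V$ over $R$ has an $R$-point whenever
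\begin{itemize}
\item[(i)] $V\setminus U$ has codimension $>d$ in every fiber, and
\item[(ii)] $U(R/\mm)\ne\emptyset$ for every maximal ideal $\mm$.
\end{itemize}
An $\LG_d$-ring is an $\LG_{d+1}$-ring. By \cite[Proposition 1.4]{GN} and the remark following it, the $\LG_0$-rings are the LG-rings.

A finite \'etale algebra $R'$ over an $\LG_d$-ring $R$ is again an $\LG_d$-ring. Indeed, the Weil restriction $R_{R'/R}(U)$ is quasi-compact and open in $R_{R'/R}(V)$. It satisfies (i) because its geometric fibers are products of geometric fibers of $U$, and (ii) because $R'/\mm R'$ is a product of residue fields of $R'$.

\begin{prop}\label{prop:LG}
If $\Max R$ is noetherian of dimension at most $d$, then $R$ is an $\LG_d$-ring.
\end{prop}
\begin{proof}
Let $X\subseteq\Spec R$ be the set of primes that are intersections of maximal ideals. It is noetherian of dimension at most $d$, and each of its irreducible closed subsets has a generic point \cite{Sw}. Write $\dim x$ for the dimension of the closure of $x$ in $X$.

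After adding a complement to $V$ we may assume that $V=\mathbb A^r_R$, with coordinates $t_1,\dots,t_r$. The complement $Z$ of $U$ is defined by finitely many polynomials, say of degree at most $e$, where $e\ge2$. Let $\gamma(x)$ be the codimension of the fiber $Z_x$, with $\gamma(x)=\infty$ if the fiber is empty. We prove by induction on $r$ that $U(R)\neq\emptyset$ under the weaker hypothesis
\begin{equation}\label{eq:hyp}
\gamma(x)>\dim x\ \text{ for all }x\in X,\qquad U(R/\mm)\ne\emptyset\ \text{ for all }\mm .
\end{equation}
The case $r=0$ is clear. For $r>0$ it suffices to find $a\in R$ such that the slice $t_r=a$ satisfies \eqref{eq:hyp}.

Call $x$ \emph{critical} if $\gamma(x)=\dim x+1$. Each of the finitely many level sets of $\gamma$ is constructible, so it is a finite union of irreducible locally closed subsets of $X$. By \eqref{eq:hyp} only the generic points of these subsets can be critical. Hence there are finitely many critical points.

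Call a maximal ideal \emph{small} if its residue field has at most $e$ elements. A small ideal contains all the elements $\prod_{q=2}^e(b^q-b)$, $b\in R$. Every prime containing these elements has finite index, and so is maximal. The closed subset of $X$ that they define is therefore finite. Hence there are finitely many small ideals.

We impose the following conditions on $a$. At each small or critical maximal ideal $\mm$, the residue of $a$ is the last coordinate of a point of $U(R/\mm)$. At each nonmaximal critical point $x$, the hyperplane $t_r=a$ contains no component of $Z_x$; this excludes finitely many values in $R/x$. The first conditions can be met by the Chinese remainder theorem. We then treat the nonmaximal critical primes one at a time, taking larger primes first. The intersection $I$ of the primes already treated is not contained in the next prime $x$. So it has infinite image in the infinite domain $R/x$, and we can correct $a$ by an element of $I$.

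Slicing lowers $\gamma(x)$ by at most one. By the choice of $a$, it does not lower $\gamma$ at nonmaximal critical points, and it leaves $\gamma$ positive at critical maximal ideals. This gives the first half of \eqref{eq:hyp} for the slice. The second half holds at small ideals by construction. It holds at the other maximal ideals because a nonzero polynomial of degree at most $e$ takes a nonzero value over any field with more than $e$ elements.
\end{proof}

Let $A$ be an Azumaya algebra over a connected ring $R$. All $A$-modules will be finitely generated projective right modules, and we put $\rk M=\operatorname{rank}_R(M)/\deg A$. The algebras Brauer equivalent to $A$ are the algebras $\End_A(M)$ with $M\ne0$, and $\deg\End_A(M)=\rk M$. Let $\ind A$ be the greatest common divisor of these ranks. It annihilates $[A]$.

If $p[A]=0$ for a prime $p$, then $\ind A$ is a power of $p$ \cite{AW15}. Indeed, let $q\neq p$ be a prime and let $j$ be the $q$-part of $\deg A$. The $j$-th exterior power algebra of $A$ has class $j[A]$ and degree $\binom{\deg A}{j}$, which is prime to $q$. Some tensor power of it has class $[A]$.

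\begin{lem}\label{lem:mod}
Let $R$ be a connected $\LG_d$-ring, and let $M$ be an $A$-module of rank $n\ge2$ such that $\SL_1(\End_A M)$ is anisotropic.
\begin{enumerate}
\item If there is an $A$-module of rank $m$ with $0<m<n$, then $d>n-m$. In particular, $d\ge n$ if $[A]=0$.
\item If $\ind A\mid g\mid n$ and $g<n$, then $d>g\lfloor n/2g\rfloor$.
\end{enumerate}
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{eq:serre}
\rk M_2-\rk M_1\ge d\quad\Longrightarrow\quad M_1\text{ is a direct summand of }M_2 .
\end{equation}
A geometric fiber of $\Hom_A(M_1,M_2)$ is the space of matrices of size $\rk M_2\times\rk M_1$. The noninjective ones have codimension $\rk M_2-\rk M_1+1>d$. Over each residue field an injective map exists, since modules over a central simple algebra are classified by their rank. So there is a map $M_1\to M_2$ that is injective in every fiber. Its cokernel is projective over $R$, hence over the separable algebra $A$. This proves \eqref{eq:serre}.

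The stabilizer of a proper nonzero summand of $M$ is a proper parabolic subgroup, so (1) follows. For (2) put $m=g\lfloor n/2g\rfloor$, and suppose that $d\le m$. Being a multiple of $\ind A$, the number $m$ is a difference of ranks of two modules. By \eqref{eq:serre} there is a module of rank $m$. Now (1) gives $d>n-m\ge m$, a contradiction.
\end{proof}

\section{Combinatorial restrictions}

The distance between two vertices of $D$ is the length of the path joining them, a multiple edge having length one. It is infinite if there is no such path.

\begin{thm}\label{thm:dist}
Let $G$ be a semisimple group over a connected $\LG_d$-ring $R$, where $d\ge1$. Let $J$ be the type of a minimal parabolic subgroup $P$, and let $J'\in\Sigma(G)$. Then every vertex of $J'$ is at distance at most $d-1$ from some vertex of $J$.
\end{thm}
\begin{proof}
Suppose not. Then there is an orbit $O\subseteq J'$ all of whose vertices are at distance at least $d$ from $J$. In particular, $O\cap J=\emptyset$. Since $O\in\Sigma(G)$, there is a parabolic subgroup $Q$ of type $\iota O$. Let $X$ be the scheme of parabolic subgroups of this type. Let $\Omega\subseteq X$ be the quasi-compact open subscheme of those $Q'$ that are transversal to $P$, that is, satisfy $\Lie P+\Lie Q'=\Lie G$ (Exp.~XXVI, 4.2).

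We claim that $X\setminus\Omega$ has codimension $>d$ in every geometric fiber. In such a fiber choose opposite Borel subgroups $B\subseteq P$ and $B^-$. Then $X=G/Q^-$, where $Q^-\supseteq B^-$ has Levi diagram $D\setminus O$, and $\Omega$ contains $PQ^-/Q^-$. If $w$ is the shortest element of $wW_{D\setminus O}$, then the cell $BwQ^-/Q^-$ has codimension $\ell(w)$. Suppose that $\ell(w)\le d$. The support of $w$ has at most $d$ vertices, so none of its connected components meets both $J$ and $O$. Reflections from different components commute, whence $w\in W_{D\setminus J}W_{D\setminus O}$. The cell thus lies in $PQ^-/Q^-$, and the claim follows.

Let $U$ and $U'$ be the unipotent radicals of $Q$ and of an opposite subgroup. As a scheme, $U\times U'$ is a vector bundle over $R$ (Exp.~XXVI, 2.5). The morphism
\[
\pi\colon U\times U'\to X,\qquad(u,u')\mapsto uu'Q(uu')^{-1},
\]
is smooth, since $(\mathrm{pr}_1,\pi)$ is an open immersion into $U\times X$. Over a field, $\pi$ is surjective on rational points and $\Omega$ has a rational point (Exp.~XXVI, 5.2 and 5.3). Therefore $\pi^{-1}(\Omega)$ satisfies (i) and (ii), and there exists $Q'\in\Omega(R)$.

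\'Etale locally, $P$ and $Q'$ contain opposite Borel subgroups (Exp.~XXVI, 4.2.1). Hence the image of $P\cap Q'$ in $P/\rad^uP$ is a parabolic subgroup. It is proper, because $O$ is a nonempty subset of $D\setminus J$. Its preimage in $P$ contradicts the minimality of $P$.
\end{proof}

For a connected Dynkin diagram $\Delta$ define $\kappa(\Delta)$ by
\[
\kappa(A_r)=r+1,\qquad\kappa(C_r)=2r,\qquad\kappa(D_5)=5,
\]
and $\kappa(\Delta)=0$ in all other cases. Here $C_1=A_1$, $B_2=C_2$ and $D_3=A_3$.

\begin{lem}\label{lem:kappa}
Let $H$ be an anisotropic simple simply connected group of inner type $\Delta$ over a connected $\LG_d$-ring, and assume that $\beta_H=0$. Then $d\ge\kappa(\Delta)$.
\end{lem}
\begin{proof}
In type $A_r$ this is Lemma~\ref{lem:mod}(1).

In type $C_r$ the Tits algebra of the vector representation is $\End(V)$, with $V$ of rank $2r$. The scheme of parabolic subgroups of type $\{1\}$ is the scheme of lines in $V$. By \eqref{eq:serre} it has a point if $d<2r$.

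In type $D_5$, by (T3), $H$ is the derived group of a Levi subgroup of type $\{1\}$ in a group of type ${}^1E_6$. The corresponding parabolic subgroup is minimal, and its opposite has type $\{6\}$. The vertices $1$ and $6$ are at distance $4$, so Theorem~\ref{thm:dist} gives $d\ge5$.
\end{proof}

\section{Tits indices}\label{sec:ind}

In this section $R$ is a connected $\LG_d$-ring and $G$ is a simple group over $R$. We fix a minimal parabolic subgroup of type $J$, with anisotropic kernel $H$.

We begin with the classical types, using the notation of \S\,\ref{sec:prel}. Put $m_0=1$ if $g=1$. Otherwise let $m_0$ be the least positive number among $n_1,\dots,n_k,c$.

\begin{thm}[\textbf{Classical types}]\label{thm:cl}
Either $J$ is in Tits' list, or $d\ge\delta(J)$, where
\[
\delta(J)=\begin{cases}
\max(n,c)&\text{in type $C$ with $g=1$},\\
1+\max\bigl(n-m_0,\ g\lfloor n/2g\rfloor\bigr)&\text{otherwise.}
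\end{cases}
\]
\end{thm}
\begin{proof}
In type ${}^2A$ let $R'$ be the connected quadratic \'etale extension of $R$ that trivializes the $*$-action. In the other types put $R'=R$. The vector representation $V$ of the quasi-split form is defined over the $\LG_d$-ring $R'$. The group $G$ is the twist of the quasi-split form by a torsor under the standard Levi subgroup of type $J$ in the adjoint group. Twisting $\End(V)$ and the projections onto the summands of $V$, we obtain an Azumaya $R'$-algebra $A$, modules $M_i$ of ranks $n_i$, and a module of rank $c$. The groups $R_{R'/R}(\SL_1(\End_AM_i))$ are factors of $H$, so the groups $\SL_1(\End_AM_i)$ are anisotropic.

The number $\ind A$ divides all $n_i$ and $c$. In types $B$, $C$, $D$ it is a power of $2$, since $2\omega_1\in\Lambda_r$. Thus $\ind A\mid g$ in all cases. In particular $[A]=0$ if $g=1$, so there is always a module of rank $m_0$.

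If $n>g$, Lemma~\ref{lem:mod} applied to a module $M_i$ of rank $n$ gives $d>g\lfloor n/2g\rfloor$ and $d>n-m_0$. It remains to consider type $C$ with $g=1$. There $\beta_G=0$, hence $\beta_H=0$ by (T2). The components of $D\setminus J$ have types $A_{n_i-1}$ and $C_{c/2}$, and Lemma~\ref{lem:kappa} gives $d\ge\max(n,c)$ unless $J=D$.
\end{proof}

For the exceptional types, including ${}^3D_4$ and ${}^6D_4$, let $\kappa_J$ be the maximum of $\kappa(\Delta)$ over the components $\Delta$ of $D\setminus J$.

\begin{thm}[\textbf{Exceptional types}]\label{thm:exc}
Either $J$ is in Tits' list, or $d\ge\delta(J)$, where
\[
\delta(J)=\begin{cases}
4&\text{for ${}^1E_6$ and $J=\{2\}$},\\
2&\text{for ${}^1E_6$ or ${}^2E_6$ and $J=\{4\}$},\\
\min(3,\kappa_J)&\text{for $E_7$ and $J\subseteq\{1,3,4,6\}$},\\
\kappa_J&\text{otherwise.}
\end{cases}
\]
\end{thm}
\begin{proof}
Assume that $J$ is not in the list.

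Suppose first that $G$ is inner and that $\Lambda/\Lambda_r$ is generated by the $\omega_j$, $j\in J$. Then (T2) gives $\beta_G=0$ and $\beta_H=0$, and $d\ge\kappa_J$ by Lemma~\ref{lem:kappa}. This settles $G_2$, $F_4$ and $E_8$. It also settles ${}^1E_6$ with $J\not\subseteq\{2,4\}$, and $E_7$ with $J\not\subseteq\{1,3,4,6\}$.

\emph{Types ${}^3D_4$, ${}^6D_4$ with $J=\{1,3,4\}$, and ${}^1E_6$, ${}^2E_6$ with $J=\{4\}$.} The vertex $2$ is a component of $D\setminus J$, and $\omega_2\in\Lambda_r^\Gamma$. By (T2) and Lemma~\ref{lem:kappa} we get $d\ge2$.

\emph{Type ${}^1E_6$ with $J=\{2\}$.} Here $H=\SL_1(A)$ with $\deg A=6$, and $3[A]=\beta_G(\omega_4)=0$. Hence $\ind A\mid3$, and $d\ge4$ by Lemma~\ref{lem:mod}(2).

\emph{Type ${}^2E_6$ with $J\ne\{4\}$.} The set $J$ contains $\{3,5\}$ or $\{1,4,6\}$. So each component of $D\setminus J$ either lies in $\{2,4\}$ or is a single vertex moved by $\Gamma$. A component of the first kind gives an inner factor of $H$. Its Tits algebras are trivial, since $\omega_2,\omega_4\in\Lambda_r^\Gamma$. A component of the second kind gives a factor $R_{R'/R}(H_1)$, where $R'/R$ is quadratic and $H_1$ is anisotropic of type $A_1$. Since $J$ contains $1$ or $3$, we have $\beta_{G_{R'}}=0$, and so $\beta_{H_1}=0$. Lemma~\ref{lem:kappa}, applied over $R$ and over $R'$, gives $d\ge\kappa_J$.

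\emph{Type $E_7$ with $J\subseteq\{1,3,4,6\}$.} The inclusion is strict, and $J$ meets $\{3,4\}$. The weights $\omega_1,\omega_3,\omega_4,\omega_6$ lie in $\Lambda_r$. The weights $\omega_2,\omega_5,\omega_7$ have a common image $\alpha$ under $\beta_G$, and $2\alpha=0$.

If $4,6\in J$, then $\Delta=\{1,3\}\setminus J$ is a component with trivial Tits algebras, and $d\ge\kappa(\Delta)=\kappa_J$. Otherwise one of $\{2,4,5,6,7\}$, $\{2,4,5\}$, $\{5,6,7\}$ is a component. It gives a factor $\SL_1(A)$ with $[A]=\alpha$. In the first case $\deg A=6$, so $\ind A\mid2$. In the other two cases $\deg A=4$, and again $\ind A\mid2$, because the component $\{7\}$, respectively $\{2\}$, provides an algebra of degree $2$ in the class $\alpha$. Lemma~\ref{lem:mod}(2) with $g=2$ gives $d\ge3$.
\end{proof}

We record a fact that can be read off the table in \S\,\ref{sec:prel}.
\begin{itemize}
\item[($\dagger$)] Let $\Delta$ be a proper connected subdiagram of an exceptional diagram $D$ with $\kappa(\Delta)=0$. Then $\Delta$ has type $B_3$, $D_4$, $D_6$, $D_7$, $E_6$ or $E_7$, and $D\setminus\Delta$ is in Tits' list.
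\end{itemize}
Any two such subdiagrams meet. It follows that $\kappa_J\ge2$ for every exceptional $J$ outside the list. Together with the formula of Theorem~\ref{thm:cl}, this shows that always $\delta(J)\ge2$.

\begin{cor}\label{cor:one}
Let $R$ be a connected $\LG_1$-ring, for instance a connected ring whose maximal spectrum is noetherian of dimension at most one. Let $G$ be a simple simply connected group over $R$. Then all minimal parabolic subgroups of $G$ have the same type $J$, the set $\Sigma(G)$ consists of the $\Gamma$-stable subsets of $J$, and $(D,\Gamma,J)$ is in Tits' list.

The anisotropic kernels of groups of this index are exactly the anisotropic groups satisfying the conditions in {\rm(T3)}. If $\Pic(\Dyn(G))=0$, then $G$ is determined by $\Dyn(G)$, by $J$ and by any one of its oriented anisotropic kernels.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:dist} with $d=1$, the type of a minimal parabolic subgroup contains every member of $\Sigma(G)$. It is in the list by Theorems~\ref{thm:cl} and~\ref{thm:exc}. The rest is (T3).
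\end{proof}

\section{Existence of indices}\label{sec:ex}

Let $J$ be a classical type outside Tits' list. Denote by $\mathcal R(J)$ the set of multiples $m$ of $g$ such that $0<m<\min(m_0,n/2)$ and such that, if the type is $A$ or $c=0$, moreover
\[
pg\mid m\quad\text{and}\quad pm>\delta(J)\qquad\text{for every prime }p\mid g .
\]
Let $\delta^+(J)$ be the largest of $\delta(J)$ and the numbers $n-m+1$, $m\in\mathcal R(J)$. Since $n-g\le2g\lfloor n/2g\rfloor$, we have
\[
\delta(J)\le\delta^+(J)\le2\delta(J)-1.
\]
In the exceptional types put $\mathcal R(J)=\emptyset$ and $\delta^+(J)=\delta(J)$.

\begin{thm}\label{thm:ex}
Let $D$ be connected, and let $J\subseteq D$ be a $\Gamma$-stable subset outside Tits' list. Then $(D,\Gamma,J)$ occurs over a regular noetherian domain of Krull dimension at most $\delta^+(J)$.
\end{thm}

The proof needs some preparation. Varieties and groups below are defined over $\QQ$, and $\HH^*_\KK$ denotes the equivariant singular cohomology of complex points.

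Let $\KK$ be a linear algebraic group. Call a $\KK$-variety \emph{$d$-elementary} if it is obtained from a linear representation by finitely many operations of two kinds: removing an invariant closed subset of codimension $>d$, and passing to an equivariant torsor under an equivariant vector bundle. This property is preserved by restriction along any homomorphism to $\KK$. A $d$-elementary variety $E$ has the following properties.
\begin{itemize}
\item[(E1)] With any coefficients, $E(\mathbb C)$ has the cohomology of a point in degrees $\le2d$, since neither operation changes the cohomology in this range. Hence $\HH^i_\KK(Y)\to\HH^i_\KK(E\times Y)$ is bijective for $i\le2d$ and any $\KK$-variety $Y$.
\item[(E2)] The representation ring of $\KK$ maps onto $K_0^\KK(E)$. This follows from homotopy invariance and localization in equivariant $K$-theory \cite{Th}.
\item[(E3)] The twist of $E$ by a $\KK$-torsor over a field $F\supseteq\QQ$ has an $F$-point. Indeed, the twist is obtained from a vector space by the same operations, and they preserve the density of $F$-points.
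\end{itemize}

\begin{prop}\label{prop:univ}
Let $\KK$ have reductive identity component, and let $d\ge0$. There are smooth integral $\QQ$-algebras $R_0\subseteq R_1\subseteq\cdots$ and a $\KK$-torsor $E_0$ over $R_0$ such that all $E_j=E_0\times_{R_0}R_j$ are $d$-elementary, and $R=\bigcup R_j$ is a regular noetherian domain of Krull dimension at most $d$.
\end{prop}
\begin{proof}
Embed $\KK$ in $\GL_s$. Let $E_0$ be the variety of pairs of matrices $(a,b)$ of sizes $s\times(s+d)$ and $(s+d)\times s$ with $ab=1$. It is a torsor under a vector bundle over the set of matrices $a$ of rank $s$, whose complement has codimension $d+1$. So $E_0$ is $d$-elementary. It is a $\KK$-torsor over the smooth affine variety $\Spec R_0=\GL_{s+d}/(\KK\times\GL_d)$.

Given generators $a_1,\dots,a_r$ of an ideal of $R_j$ of height $>d$ (possibly the unit ideal), put
\[
R_{j+1}=R_j[t_1,\dots,t_r]/(a_1t_1+\dots+a_rt_r-1).
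\]
Then $\Spec R_{j+1}$ is a torsor under a vector bundle over the complement of the zero set of this ideal. So $E_{j+1}$ is $d$-elementary. By flatness, extension of an ideal does not lower its height. Each $R_i$ has countably many ideals, so we can arrange the steps in such a way that every ideal of height $>d$ in every $R_i$ generates the unit ideal of $R$.

The nonempty fibers of $\Spec R_{j+1}\to\Spec R_j$ are affine spaces. Hence a prime of $R_j$ generates in $R_{j+1}$ either the unit ideal or a prime of the same height. Let $\pp$ be a prime of $R$, and put $\pp_j=\pp\cap R_j$. The heights of the $\pp_j$ are nondecreasing and at most $d$, so they are eventually equal to some $h\le d$. From then on $\pp_{j+1}=\pp_jR_{j+1}$, whence $\pp=\pp_jR$. Thus all primes of $R$ are finitely generated, and $R$ is noetherian by Cohen's theorem. The maximal ideal of $R_\pp$ is generated by $h$ elements, and $\dim R_\pp\ge h$ by flatness. So $R_\pp$ is regular of dimension $h$.
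\end{proof}

\begin{lem}\label{lem:ranks}
Let $p$ be a prime, let $g$ be a multiple of $p$, and let $m,b_1,\dots,b_s$ be multiples of $g$ with $0<m<\min b_i$. Let $\KK$ be $\prod\SL_{b_i}$ or $\prod\GL_{b_i}$. Let $E$ be a $d$-elementary $\KK$-variety on which the diagonal central subgroup $\mu_p$ acts trivially. Assume that $E$ carries an equivariant vector bundle $\mathcal Q$ of rank $m$ on which $\mu_p$ acts with weight one.
\begin{enumerate}
\item If $m<d$, then $pg\mid m$.
\item If $\KK=\prod\GL_{b_i}$, then $d<pm$.
\end{enumerate}
\end{lem}
\begin{proof}
{\bf 1.} We may assume that $\KK=\prod\SL_{b_i}$. Let $V_i$ be the standard representations. The map in (E2) respects the grading by weights of $\mu_p$. So $[\mathcal Q]$ comes from a virtual representation $\xi$ of rank $m$ and weight one. Since $c_{m+1}(\mathcal Q)=0$ and $m+1\le d$, property (E1) gives $c_{m+1}(\xi)=0$ in $\HH^*(B\KK,\QQ)$. By Newton's identities $\ch_{m+1}(\xi)$ is decomposable.

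As $2\le m+1\le b_i$, the classes $\ch_{m+1}(V_i)$ form a basis of the indecomposables in this degree. For a virtual representation $\eta$ write
\[
\ch_{m+1}(\eta)\equiv\sum_ia_i(\eta)\ch_{m+1}(V_i)
\]
modulo decomposables, and put $\varphi(\eta)=\sum_i(b_i/g)a_i(\eta)$. Then $\varphi(\xi)=0$. The map $\varphi$ is additive, and $\varphi(\eta\eta')=\varphi(\eta)\rk\eta'+\varphi(\eta')\rk\eta$.

The representation ring is generated by the elements $x=\lambda^jV_i$ with $0<j<b_i$. The identity $\sum_j\lambda^jt^j=\exp\sum_r(-1)^{r-1}\psi^rt^r/r$ gives
\[
a_i(x)=\sum_{r=1}^j(-1)^{r-1}r^m\binom{b_i}{j-r},
\]
and the other coefficients of $x$ vanish. In particular, $\varphi$ takes integer values. Since $p\mid b_i$, the binomial coefficient is divisible by $p$ unless $r\equiv j\pmod p$. Therefore $a_i(x)\equiv j^m\binom{b_i-1}{j-1}$, and
\[
\varphi(x)\equiv j^m\cdot\frac{j\rk x}{g}\pmod p,\qquad\text{where }\ \frac{j\rk x}{g}=\frac{b_i}{g}\binom{b_i-1}{j-1}\in\ZZ .
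\]

Let $\eta=x_1\cdots x_r$ be a monomial of weight one in these generators, with exterior degrees $j_1,\dots,j_r$. Thus $\sum j_u\equiv1\pmod p$. If $j_u\not\equiv1$, then $p\nmid j_t$ for some $t\ne u$, and so $p\mid\rk x_t$. Consequently
\[
\varphi(\eta)\equiv\sum_uj_u^m\,\frac{j_u\rk x_u}{g}\prod_{t\ne u}\rk x_t
\equiv\Bigl(\sum_uj_u\Bigr)\frac{\rk\eta}{g}\pmod p .
\]
Hence $\rk\eta/g$ lies in $\ZZ_{(p)}$ and is congruent to $\varphi(\eta)$ modulo $p$. By additivity the same holds for $\xi$, so $p$ divides $m/g$.

{\bf 2.} Suppose that $d\ge pm$, and use coefficients in $\FF_p$. By (E1) the Chern classes $c_i$ of $\mathcal Q$ are polynomials in the Chern roots $x$ of the standard representations, symmetric in each of the $s$ groups of variables. The polynomial $F=t^m+c_1t^{m-1}+\dots+c_m$ is the Euler class of the product of $\mathcal Q$ with the standard character of an extra factor $\GL_1$.

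The Steenrod powers of an Euler class are multiples of it. These relations have cohomological degree at most $2pm\le2d$, so they hold in $\FF_p[x,t]$. Thus the homogeneous ideal $(F)$ is stable under the ring endomorphism that sends each variable $y$ to $y+y^p$. By a theorem of Serre \cite[Proposition 1]{Se65}, the zero set of such an ideal is a union of linear subspaces defined over $\FF_p$. Hence $F=\prod_{j=1}^m(t+\ell_j)$, where the $\ell_j$ are linear forms in $x$ over $\FF_p$.

Restricting to $\mu_p$ and to a point of $E$, we find that $\ell_j(1,\dots,1)=1$. Since $p$ divides every $b_i$, the coefficients of $\ell_1$ are not constant on some group of variables. The orbit of $\ell_1$ under permutations of that group has at least $\min b_i>m$ elements. But this orbit is contained in $\{\ell_1,\dots,\ell_m\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
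Put $d=\delta^+(J)$. Let $G_0$ be the split adjoint group with diagram $D$, on which $\Gamma$ acts by pinned automorphisms. Denote by $P_I$ and $L_I$ its standard parabolic and Levi subgroups of type $I$. Apply Proposition~\ref{prop:univ} to $\KK=L_J\rtimes\Gamma$. Twisting the simply connected cover of $G_0$, we get a group over $R$ with a parabolic subgroup $P$ of type $J$. The group of its $*$-action is all of $\Gamma$, because the $\Gamma$-covers $E_j/L_J$ are integral.

Suppose that $P$ is not minimal. Then it contains a parabolic subgroup of type $J\cup O$ for some orbit $O\subseteq D\setminus J$. This subgroup is defined over some $R_j$, and so gives a $\KK$-equivariant morphism
\[
f\colon E_j\to L_J/(L_J\cap P_O).
\]
Choose $v\in O$, and let $\Delta$ be the component of $D\setminus J$ containing $v$. We derive two restrictions on $v$.

\smallskip
(a) \emph{If $J_1\supseteq J$ and $(D,\Gamma,J_1)$ is in Tits' list, then $v\in J_1$.}

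Take a group of index $(D,\Gamma,J_1)$ over a field of characteristic zero. It has a parabolic subgroup of type $J$, so it comes from a $\KK$-torsor. Twisting $f$ by this torsor and using (E3), we see that the group has a parabolic subgroup of type $J\cup O$. Hence $O\subseteq J_1$.

\smallskip
(b) \emph{If $\Delta=A_{r-1}$ and $\Delta\setminus\{v\}=A_{m-1}+A_{r-m-1}$ with $m\le r-m$, then $d\le r-m$. If $\Delta=C_r$, then $d<2r$. If $\Delta=D_5$ and $\Delta\setminus\{v\}=D_4$, then $d<5$.}

Let $\mathcal S$ be the symmetric algebra of $\Lambda\otimes\QQ$, and let $W'\supseteq W''$ be the Weyl groups of $L_J$ and $L_{J\cup\{v\}}$. Composing $f$ with the projection to $L_J/(L_J\cap P_{\{v\}})$, we get ring homomorphisms
\[
\mathcal S^{W'}\to\mathcal S^{W''}\to\HH^*_{L_J}(E_j,\QQ).
\]
By (E1) their composite is bijective in polynomial degrees $\le d$. So the first map is injective on indecomposables in these degrees. It follows that every fundamental degree of $\Delta$ not exceeding $d$ is a fundamental degree of $\Delta\setminus\{v\}$. In the three cases the numbers $r-m+1$, $2r$ and $5$, respectively, are degrees of $\Delta$ but not of $\Delta\setminus\{v\}$. This proves (b).

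\smallskip
We now reach a contradiction in each type.

\emph{Classical types.} In type $C$ with $g=1$, restriction (b) gives $d<\max(n,c)=\delta(J)$, which is false. In the other cases cut each block of $J$ into blocks of size $g$, leaving $c$ unchanged. This gives a member $J_1$ of Tits' list. By (a), the vertex $v$ cuts a block $n_i$ into parts $m\le n_i-m$ divisible by $g$. By (b),
\[
\delta(J)\le d\le n-m .
\]
The formula for $\delta(J)$ now yields $m<m_0$ and $m<g\lceil n/2g\rceil$. Hence $m<n/2$, and $m\le g\lfloor n/2g\rfloor<d$.

If the type is $A$ or $c=0$, then $L_J$ is a central quotient of a group $\prod\GL_{b_i}$, where the $b_i$ run through the positive numbers among $n_1,\dots,n_k,c$, possibly with repetitions. For each prime $p\mid g$ the diagonal $\mu_p$ maps trivially to $L_J$. Pulling back the tautological subbundle or quotient bundle from the Grassmannian $L_J/(L_J\cap P_{\{v\}})$, we get a bundle of rank $m$ and weight one on $E_j$. Lemma~\ref{lem:ranks} gives $pg\mid m$ and $pm>d\ge\delta(J)$.

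So in all cases $m\in\mathcal R(J)$. Then $d\ge n-m+1$ by the definition of $\delta^+(J)$, a contradiction.

\emph{Types ${}^1E_6$ with $J=\{2\}$, and ${}^1E_6$, ${}^2E_6$ with $J=\{4\}$.} Apply (a) with $J_1=\{2,4\}$. For $J=\{2\}$ the vertex $v$ is the middle vertex of $A_5$, and (b) gives $d\le3$. For $J=\{4\}$ we have $\Delta=A_1$, and (b) gives $d\le1$. Both are false.

\emph{Type $E_7$ with $J\subseteq\{1,3,4,6\}$.} By (a) we have $v\in\{1,3,4,6\}$. If $v\in\{1,3\}$, then $\Delta\subseteq\{1,3\}$, and (b) gives $d<\kappa(\Delta)\le\min(3,\kappa_J)$, which is false. If $v\in\{4,6\}$, then $d=3$, and $v$ is either the middle vertex of $\Delta=A_3$ or the second or fourth vertex of $\Delta=A_5$. The first possibility is excluded by (b). In the second, $\Delta=\{2,4,5,6,7\}$, and the element $-1$ of the corresponding group $\SL_6$ is $\alpha_2^\vee(-1)\alpha_5^\vee(-1)\alpha_7^\vee(-1)$. This element is central in the simply connected group of type $E_7$, so it acts trivially on $E_j$. The Grassmannian provides an $\SL_6$-equivariant bundle of rank $2$ and weight one on $E_j$. This contradicts Lemma~\ref{lem:ranks}(1) with $p=g=m=2$.

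\emph{The remaining exceptional cases.} Here $d=\kappa_J\ge\kappa(\Delta)$. By (b), $\Delta$ is not of type $A$ or $C$. If $\kappa(\Delta)=0$, then ($\dagger$) contradicts (a). So $\Delta=D_5$ and $D$ has type $E$. The complement of $\{2,3,4,5\}$ in $D$ is in Tits' list and contains $J$. By (a) we get $\Delta\setminus\{v\}=D_4$, and (b) gives $d<5=\kappa(\Delta)$, a contradiction.
\end{proof}

Combining Proposition~\ref{prop:LG} with Theorems~\ref{thm:cl}, \ref{thm:exc} and~\ref{thm:ex}, we obtain the following.

\begin{cor}\label{cor:exact}
Let $J$ be outside Tits' list, and assume that $\mathcal R(J)=\emptyset$. The following are equivalent:
\begin{enumerate}
\item $(D,\Gamma,J)$ occurs over a connected $\LG_d$-ring;
\item it occurs over a regular noetherian domain of Krull dimension at most $d$;
\item $d\ge\delta(J)$.
\end{enumerate}
\end{cor}

The assumption holds in all exceptional types. In the classical types it holds if $m_0=g$, which includes the case $g=1$ and hence all of type $B$, and it holds if $n=2g$. If the type is $A$ or $c=0$, it also holds when $n\ge(p+1)m_0$ for some prime $p\mid g$. Any $m\in\mathcal R(J)$ satisfies $\delta(J)>m\ge2$, and $m\ge4$ in type $A$. So the inequality $d\ge\delta(J)$ gives the exact list of new indices in all types for $d\le2$, and in type $A$ for $d\le4$.

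Theorem~\ref{thm:dist} is sharp for every $d\ge2$: in type ${}^1A_d$ one has $\delta(\{1\})=d$, and the opposite type $\{d\}$ is at distance $d-1$. The bound in Corollary~\ref{cor:one} is also optimal. In dimension two the group of type ${}^1A_2$ just obtained has minimal parabolic subgroups of different types. Moreover, in every type other than $A_1$, ${}^2A_2$ and ${}^2A_3$, the complement $J$ of a suitable orbit has $\delta(J)=2$. In these three types every $\Gamma$-stable subset is already in Tits' list.

\section{Indices over an arbitrary base}

When minimal parabolic subgroups have different types, the natural substitute for the Tits index is the triple $(D,\Gamma,\Sigma(G))$. We now determine all such triples.

For a $\Gamma$-stable subset $J\subseteq D$, let $\mathfrak a_J$ be the space of $\Gamma$-invariant elements of $\sum_{j\in J}\QQ\omega_j$. Let $\mathfrak a_J^+$ consist of those whose coefficients at all $j\in J$ are positive. Write $J'\preceq J$ if some element of $\mathfrak a^+_{J'}$ is $W$-conjugate to an element of $\mathfrak a_J$. This holds, in particular, if $J'\subseteq J$. In type ${}^1A$ it means that the blocks of $J'$ are obtained from those of $J$ by permuting and merging.

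\begin{thm}\label{thm:all}
Let $D$ be a connected Dynkin diagram, let $\Gamma\subseteq\Aut(D)$, and let $\Sigma$ be a nonempty family of $\Gamma$-stable subsets of $D$.
\begin{enumerate}
\item The triple $(D,\Gamma,\Sigma)$ comes from a simple group over a connected scheme if and only if $\Sigma$ is closed under passage to $\Gamma$-stable subsets.
\item It comes from a simple group over a connected ring if and only if $J\in\Sigma$ and $J'\preceq J$ imply $J'\in\Sigma$.
\end{enumerate}
The base can be taken to be a smooth variety over $\QQ$, affine in the second case.
\end{thm}
\begin{proof}
We keep the notation $G_0$, $P_J$, $L_J$ and $\mathcal S$. The necessity in (1) was recalled in \S\,\ref{sec:prel}. Over a ring, a group $G$ with $J\in\Sigma(G)$ comes from a torsor under $L_J\rtimes\Gamma$. Suppose that $\mu\in\mathfrak a_J$ is $W$-conjugate to an element of $\mathfrak a_{J'}^+$. By means of an invariant inner product, a positive multiple of $\mu$ defines a cocharacter fixed by $L_J\rtimes\Gamma$. The associated parabolic subgroup has type $J'$ and is normalized by $L_J\rtimes\Gamma$. It therefore twists to a parabolic subgroup of $G$. This proves the necessity in (2).

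For the sufficiency put $Y_J=G_0/P_J$ in case (1) and $Y_J=G_0/L_J$ in case (2), and let $Y=\prod_{J\in\Sigma}Y_J$. Let $E$ be the variety $E_0$ of Proposition~\ref{prop:univ} for $\KK=G_0\rtimes\Gamma$ and $d=|W|$. The quotient $S=(E\times Y)/\KK$ is a smooth connected variety. It is projective over $E/\KK$ in case (1), and affine in case (2). Let $G$ be the simply connected group over $S$ defined by the torsor $E\times Y$. The group of its $*$-action is $\Gamma$, since $(E\times Y)/G_0$ is connected. Its parabolic subgroups of type $J'$ correspond to the $\KK$-equivariant morphisms
\[
f\colon E\times Y\to G_0/P_{J'} .
\]
The projections show that $\Sigma\subseteq\Sigma(G)$.

Conversely, let $f$ be such a morphism with $J'\ne\emptyset$. We use rational coefficients and identify $\HH^2_{G_0}(G_0/P_J)=\HH^2_{G_0}(G_0/L_J)$ with $\sum_{j\in J}\QQ\omega_j$, choosing the sign so that the dominant weights are the nef classes on $G_0/P_J$. Take $\lambda\in\mathfrak a_{J'}^+$, viewed as a class on $G_0/P_{J'}$. It is a root of the polynomial
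\[
F(t)=\prod_{\nu\in W\lambda}(t-\nu)\in\mathcal S^W[t],
\]
which has degree at most $d$. By (E1), $f^*\lambda$ comes from a $\Gamma$-invariant class $\mu\in\HH^2_{G_0}(Y)$ with $F(\mu)=0$.

The group $G_0$ is semisimple and the $Y_J$ are simply connected, so $\HH^2_{G_0}(Y)=\bigoplus_J\HH^2_{G_0}(Y_J)$. Thus $\mu=(\mu_J)$ with $\mu_J\in\mathfrak a_J$. Each family $(w_J)\in W^\Sigma$ gives a point of $Y$ fixed by the maximal torus. Restricting to it, we get $F(\sum w_J\mu_J)=0$ in the domain $\mathcal S$. Hence
\begin{equation}\label{eq:sum}
\sum_{J\in\Sigma}w_J\mu_J\in W\lambda\qquad\text{for all }(w_J)\in W^\Sigma .
\end{equation}

In particular, $|\sum w_J\mu_J|^2$ does not depend on $(w_J)$. Fix two distinct members $I,J$ of $\Sigma$, and average over the remaining Weyl group elements. Since the average of a $W$-orbit is zero, we find that $(w\mu_I,\mu_J)$ does not depend on $w\in W$. Averaging once more shows that it is zero. As $W$ acts irreducibly, $\mu_I=0$ or $\mu_J=0$.

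So exactly one $\mu_J$ is nonzero, and by \eqref{eq:sum} it is $W$-conjugate to $\lambda$. In case (2) this means that $J'\preceq J$, whence $J'\in\Sigma$. In case (1) the restriction of $f^*\lambda$ to a fiber $\{e\}\times Y$ is nef, so $\mu_J$ is dominant. Then $\mu_J=\lambda$ and $J'\subseteq J$, and again $J'\in\Sigma$.
\end{proof}

\end{document}
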